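# SHARP BOUNDS ON ASSORTATIVE MIXING IN CLOSE-PACKED SPATIAL NETWORKS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A lower bound on the assortativity coefficient $r$ is derived for every finite cluster of close-packed spheres, whatever its shape, stacking sequence or arrangement of vacancies. A cluster is shown to be assortative whenever the fraction $f$ of atoms with fewer than twelve neighbors is below 48/125. This threshold is the best possible for each stacking. As $f\to0$, the least value of $r$ is 4/11 for face-centered cubic and 9/25 for hexagonal close packing. For packings of equal disks no lattice need be assumed, and the corresponding constants are 4/9 and 3/8. Clusters with identical degree distributions and identical dependence of clustering on degree are constructed whose coefficients range from the lower bound up to 1. These results (i) prove that dense close-packed clusters mix assortatively, (ii) identify the defects that minimize the mixing, and (iii) show that clustering does not determine even its sign.

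## I. Introduction

A network mixes assortatively if its nodes tend to be linked to others of similar degree. The tendency is measured by the correlation coefficient $r$ of the degrees at the two ends of an edge [1], or by the mean nearest neighbor degree $k_{nn}(k)$ of nodes with degree $k$ [2]. Turgut, Atilgan and Atilgan [3] observed assortative mixing in proteins, micelles, atomic clusters and compressed melts, and attributed it to excluded volume and close packing. From a generating function argument they concluded that the dependence of the clustering coefficient $C$ on degree alone decides the type of mixing. For constant $C$ and mean degree $z$, they obtained

$$k_{nn}(k)=Ck+(1-C)\frac{\langle k^2\rangle}{z}. \tag{1}$$

Exact results have since been found for nodes placed independently in space. Antonioni and Tomassini [4] derived the linear law and $r=C$ for random geometric graphs, and Pătularu and van der Hoorn [5] proved the corresponding limit theorems. Kaufmann *et al.* [6] treated geometric scale-free models. Papamichalis and Ruane [7] separated the contribution of shared neighbors from that of inhomogeneity. For abstract graphs, clustering and degree correlations are known to constrain each other without being equivalent [8-9].

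None of these models has excluded volume, and its effect is not obvious: simulated packings of polydisperse disks are disassortative [10]. We are not aware of a proof of assortativity for a general class of dense packings.

In this study we give such a proof, with optimal constants and no statistical assumption. Let $f<1$ be the fraction of atoms that are not fully coordinated, and put

$$R(f)=\frac4{11}-\frac{7f}{12(1-f)}. \tag{2}$$

Our results are as follows. A bound is called *attained* if it is the limit of $r$ along a sequence of clusters.

(i) Every close-packed cluster has $r\ge\min\{R(f),53/165\}$, and hence $r>0$ if $f<48/125$. Face-centered cubic (FCC) clusters have $r\ge R(f)$ for all $f$. The value $R(f)$ is attained in every stacking for $0<f\le12/31$, so the threshold cannot be raised.

(ii) As $f\to0$, the least value of $r$ is 4/11 for FCC and 9/25 for hexagonal close packing (HCP).

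(iii) For $0<f\le12/31$, every value in $[R(f),1]$ is attained by FCC clusters that share the same degree distribution and the same $C(k)$.

(iv) Every packing of equal disks with $f<4/9$ is assortative, and the least value of $r$ as $f\to0$ is 3/8. Both constants are optimal.

After defining the descriptors (section II), we reduce the problem to the first coordination shell (section III). The packings are described in section IV, and statements (i)-(iv) are proved in section V. Deducing a global inequality from the neighborhoods of single nodes is in the spirit of Garland's method [11]. The redistribution of local contributions is the discharging method of graph theory [12].

## II. Network Descriptors

Consider a finite network of $N$ atoms, with adjacency matrix $\mathbf A$ and degrees $k_i\le Z$. Here $Z$ is the full coordination number, 12 for spheres and 6 for disks. Edges are also called bonds. The clustering coefficient $C_i$ is the fraction of pairs of neighbors of $i$ that are bonded, and $C(k)$ is its mean over atoms of degree $k$.

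If $k$ and $k'$ are the degrees at the ends of a uniformly chosen directed bond, then

$$r=\frac{\mathrm{Cov}(k,k')}{\mathrm{Var}(k)}. \tag{3}$$

Since $k_{nn}(k)$ is the conditional mean of $k'$, $r$ is the least squares slope of $k_{nn}$ against $k$, with each degree weighted by its number of bond ends. Equation 1 therefore predicts $r=C$.

We work with the *deficit* $u_i=Z-k_i$, so that $f$ is the fraction of atoms with $u_i>0$. Define

$$S_m=\sum_i k_iu_i^m\quad(m=0,1,2),\qquad W=\sum_{i,j}A_{ij}u_iu_j. \tag{4}$$

Replacing degrees by deficits does not change a correlation coefficient. Thus

$$r=\frac{WS_0-S_1^2}{S_2S_0-S_1^2}=\frac{\rho-\chi}{1-\chi},\qquad \rho=\frac W{S_2},\quad\chi=\frac{S_1^2}{S_0S_2}. \tag{5}$$

We assume $f<1$ throughout. In all the systems below, a finite component that contains a fully coordinated atom also contains an under-coordinated one, so $r$ is well defined.

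Let $U$ be the set of atoms with $1\le k_i<Z$. The Cauchy-Schwarz inequality gives $\chi\le\sum_Uk_i/S_0\le f$. In particular, $r-\rho\to0$ as $f\to0$.

## III. Bounds on the slope of $k_{nn}$ versus $k$

Suppose that numbers $0<\kappa_i<1$ can be assigned to the atoms of $U$ so that

$$W\ge\sum_{i\in U}\kappa_ik_iu_i^2. \tag{6}$$

Put $x=f/[Z(1-f)]$ and $s=\min_U[\kappa_i-(1-\kappa_i)k_ix]$. Then $\kappa_i>s$ for all $i\in U$, and the Cauchy-Schwarz inequality gives

$$S_1^2\le\sum_U(\kappa_i-s)k_iu_i^2\;\sum_U\frac{k_i}{\kappa_i-s}\le(W-sS_2)\sum_U\frac{k_i}{\kappa_i-s}.$$

By the choice of $s$,

$$(1-s)\sum_U\frac{k_i}{\kappa_i-s}=\sum_Uk_i+\sum_U\frac{(1-\kappa_i)k_i}{\kappa_i-s}\le\sum_Uk_i+\frac{fN}{x}=S_0.$$

Hence $(1-s)S_1^2\le(W-sS_2)S_0$. By equation 5, this is equivalent to

$$r\ge\min_{i\in U}\big[\kappa_i-(1-\kappa_i)k_ix\big]. \tag{7}$$

To find the $\kappa_i$, let the atoms occupy finitely many sites of an infinite, connected, $Z$-regular *host* graph, with bonds between all adjacent atoms. Every other site is called vacant, including those outside the cluster. The *shell* $L_i$ is the graph induced on the $Z$ sites adjacent to $i$. Its vacant subset $V_i$ has $u_i$ elements.

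For a bond $ij$, let $t=t_{ij}$ be the number of vacant sites adjacent to both ends. Then $t\le\min(u_i,u_j)$, and

$$2u_iu_j=t(2u_i-t)+t(2u_j-t)+2(u_i-t)(u_j-t). \tag{8}$$

Summing over bonds, we obtain the exact relation

$$W=\sum_iF_i+2\sum_{\text{bonds}}(u_i-t_{ij})(u_j-t_{ij}),\qquad F_i=\sum_jA_{ij}\,t_{ij}(2u_i-t_{ij}). \tag{9}$$

The second sum is nonnegative. The term $F_i$ depends only on the position of $V_i$ within $L_i$, because $t_{ij}$ is the number of neighbors of $j$ in $V_i$.

This already gives a bound for general hosts. The number of edges of $L_i$ leaving $V_i$ is $c_i=\sum_jA_{ij}t_{ij}$, and $F_i\ge u_ic_i$. Let $\lambda$ be the smallest algebraic connectivity [13] of any shell. The Rayleigh quotient of the centered indicator of $V_i$ gives $c_i\ge\lambda u_ik_i/Z$. If all shells are connected, then $0<\lambda<Z$, and equation 7 with $\kappa_i=\lambda/Z$ yields

$$r\ge\frac\lambda Z-\Big(1-\frac\lambda Z\Big)(Z-1)x. \tag{10}$$

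Connected shells therefore force assortativity at small $f$ in any regular host. The optimal constants require the geometry of the packing.

## IV. Model Systems

**A. Close-packed clusters.** A close packing is a stack of triangular layers of unit spacing, each resting in the hollows of the one below. FCC and HCP are two of the possible stacking sequences. The host joins sites at unit distance, and a cluster is any finite set of sites.

*Shells.* A shell consists of a hexagon $h_0,\dots,h_5$ in the layer of its center, and two triangular *caps*, $a_0a_1a_2$ above and $b_0b_1b_2$ below. The site $a_m$ is adjacent to $h_{2m}$ and $h_{2m+1}$. The site $b_m$ is adjacent to the same pair in an HCP-type shell, and to $h_{2m+1}$ and $h_{2m+2}$ in an FCC-type shell (indices of $h$ modulo 6).

Both graphs are 4-regular, with 24 edges and eight triangles. Every vertex lies in a triangle, and no four vertices are mutually adjacent. Two triangles share an edge only in the HCP-type shell, where they form the three *diamonds* $\{h_{2m},h_{2m+1},a_m,b_m\}$. We call the shared edge a *spine* and either triangle a *half-diamond*. Six vertices outside a diamond have one neighbor in it, and the other two have none.

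*Cuts.* If a subset $S$ of a shell spans $e$ edges, then $c(S)=4|S|-2e$ edges leave it. This number is even and is the same for $S$ and its complement. We need the bounds

$$c(S)\ge6\ \ \text{for }2\le|S|\le10,\qquad c(S)\ge8\ \ \text{for }4\le|S|\le8, \tag{11}$$

where the second fails only for diamonds and their complements, which have $c=6$.

For $|S|\le4$ these follow from the description above. Suppose five vertices span at least seven edges. Keep seven of the edges and delete a vertex meeting at most two of them. What remains must be a diamond, and the deleted vertex has two neighbors in it. This is impossible, which settles $|S|=5$.

If $|S|=6$ and $c(S)\le6$, both sides span at least nine edges. By the five-vertex case, each vertex then has at least three neighbors on its own side, so no triangle is split. The upper cap and the three triangles attached to it would put nine vertices on one side, a contradiction. The other sizes follow by complementation.

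*Sparse vacancies.* Every stacking contains a set of density 1/32 whose points are at graph distance at least 4 from each other. To see this, coordinatize each layer by $\mathbb Z^2$, with unit steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Let $H$ consist of these steps and the origin, and let $T=\{(0,0),(1,0),(0,1)\}$. The steps to an adjacent layer form a translate of $T$ or $-T$, and $T-T=H$.

Let $\Lambda$ be the lattice of index 16 generated by $(4,0)$ and $(-2,4)$. Its nonzero vectors lie outside $H+H+H$, so its points are at distance at least 4 in the host. The sites two layers up that are within three steps of a given site form a translate of $H+H$ or of $\pm(T+T+H)$. The coset $(1,2)+\Lambda$ misses $H+H$, and $(2,2)+\Lambda$ misses $T+T+H$. We may therefore choose successively one coset of $\Lambda$ in every second layer, each at distance at least 4 from the previous one. Layers further apart impose no condition.

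*Dense vacancies.* Write FCC as $\{y\in\mathbb Z^4:\sum y_m=0\}$, with steps $e_m-e_l$. The twelve steps give the twelve nonzero values of $y_2+3y_3+9y_4$ modulo 13. The sublattice $\Gamma$ on which this expression vanishes has density 1/13 and contains no adjacent pair. Every other site has exactly one neighbor in $\Gamma$. This is the known perfect code associated with the difference set $\{0,1,3,9\}$ [14].

**B. Disk packings.** Here we allow any finite set of points in the plane at mutual distances at least 1, and bond the pairs at distance exactly 1. There is no host, so grain boundaries and amorphous regions are included.

## V. Degree correlations of close-packed systems

**Contribution of a single shell.** Fix a vacant set $V$ of size $u$ with cut $c$. For each occupied vertex $j$ of the shell, let $t_j$ be its number of neighbors in $V$, and let $\tau=\max t_j$. Then

$$F=2uc-\sum_jt_j^2\ge(2u-\tau)c,\qquad\tau\le\min(u,4),\qquad c(V\cup\{j\})=c+4-2t_j. \tag{12}$$

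The last relation, together with equation 11, often lowers the bound on $\tau$. For $u=1$ we have $F=4=\frac4{11}ku^2$, and atoms with $u=0$ or 12 contribute nothing. For $2\le u\le11$, equations 11 and 12 give the following lower bounds $F_0$. Diamonds and their complements are set aside for now.

| $u$ | $ku^2$ | Cases and lower bounds on $F$ | $F_0$ |
|---|---|---|---|
| 2 | 40 | $c=8$: 16. $c=6$: see below | 16 |
| 3 | 81 | $c\ge10$: 30. $c=8$ or 6: see below | 30 |
| 4 | 128 | $c\ge12$: 48. $c=10$, $\tau\le3$: 50. $c=8$, $\tau\le2$: 48 | 48 |
| 5 | 175 | $c\ge12$: 72. $c=10$, $\tau\le3$: 70. $c=8$, $\tau\le2$: 64 | 64 |
| 6 | 216 | $c\ge10$: 80. $c=8$, $\tau\le2$: 80 | 80 |
| 7 | 245 | $c\ge10$: 100. $c=8$: see below | 90 |
| 8 | 256 | $c\ge8$: 96 | 96 |
| 9 | 243 | $c\ge8$: 112. $c=6$, $\tau\le2$: 96 | 96 |
| 10 | 200 | $c\ge6$: 96 | 96 |
| 11 | 121 | $c=4$: 72 | 72 |

Four cases remain.

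- For $u=2$ and $c=6$, $V$ is an edge. If it lies in at most one triangle, $\sum t_j^2\le8$ and $F\ge16$. Otherwise it is a spine.
- For $u=3$ and $c=8$, $\tau\le2$ gives $F\ge32$. If $t_j=3$, then $V\cup\{j\}$ is a diamond, all other $t$ are at most 1, and $F=34$.
- For $u=3$ and $c=6$, $V$ is a triangle. Either $\tau=1$ and $F=30$, or $V$ is a half-diamond.
- For $u=7$ and $c=8$, we have $\tau\le3$. Thus $\sum t_j^2\le9+9+4$ and $F\ge90$.

So $F\ge F_0$ unless $V$ is a spine, a half-diamond, a diamond or the complement of a diamond. For these, $F=14$, 28, 42 and 86, respectively. Every row of the table satisfies

$$F_0>\tfrac4{11}ku^2\qquad\text{and}\qquad F_0\ge\tfrac9{25}ku^2+\tfrac25. \tag{13}$$

**FCC clusters.** The four exceptions do not occur in FCC-type shells. By equations 9 and 13, equation 6 holds with all $\kappa_i=4/11$. Since $k_i\le11$ on $U$, equation 7 gives

$$r\ge\tfrac4{11}-7x=R(f). \tag{14}$$

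**Arbitrary stackings.** We now use the second sum in equation 9. A *flag* on a bond $jl$ is a pair of vacant sites, one adjacent to $j$ but not $l$, the other adjacent to $l$ but not $j$. The bond carries $(u_j-t_{jl})(u_l-t_{jl})$ flags, each of which adds 2 to $W$.

An atom *sees* a flag if it is adjacent to both ends of the bond and to both vacancies. At most two points of space lie at unit distance from three distinct points, so at most two atoms see any flag. We may therefore give each atom the charge $F_i+Q_i$, where $Q_i$ is the number of flags it sees. A nonnegative remainder stays on each bond, and the charges and remainders sum to $W$.

Three of the exceptional shells gain charge in this way.

- The half-diamond $\{a_0,h_0,h_1\}$ has flags on $a_1h_2$ and $a_2h_5$, so its charge is at least 30.
- The diamond $\{a_0,b_0,h_0,h_1\}$ has flags on these two bonds and on $b_1h_2$ and $b_2h_5$, so its charge is at least 46.
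- The complement of this diamond has two flags on each of $a_0h_0$, $a_0h_1$, $b_0h_0$, $b_0h_1$, and one on $h_0h_1$. Its charge is at least 95.

We name atoms after their vacant sets. Apart from spine atoms and diamond atoms, every atom with $2\le u\le11$ now has charge at least $\frac9{25}ku^2+\frac25$.

*First transfer.* An atom $i$ with $V_i=\{h_0,h_1\}$ takes 1/5 from each of $a_0$ and $b_0$, and likewise for the other spines. Its charge becomes at least $14+\frac25=\frac9{25}\cdot40$.

For the paying atom, the sites $i,h_0,h_1$ form a cap in which only $i$ is occupied. It therefore pays at most twice, once per cap. Having two vacancies in one cap, it has $u\ge2$ and is neither a spine atom nor a diamond atom. It can thus afford the payment.

Equation 6 now holds with $\kappa_i=4/11$ for $u_i=1$, with $\kappa_i=46/128$ for diamond atoms, and with $\kappa_i=9/25$ for the rest, which have $k_i\le10$. Equation 7 becomes

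$$r\ge\min\Big\{\tfrac4{11}-7x,\ \ \tfrac{23}{64}-\tfrac{41}8x,\ \ \tfrac9{25}-\tfrac{32}5x\Big\}.$$

At $x=1/165$, that is $f=4/59$, the first and third expressions equal 53/165 and the second is larger. The first decreases fastest. Hence, for every stacking,

$$r\ge\min\{R(f),\,53/165\}. \tag{15}$$

In particular, $r\ge R(f)$ for $f\ge4/59$, and $r>0$ for $f<48/125$.

*Second transfer.* To find the optimal constant at small $f$, we raise the charge of each diamond atom $i$ to $\frac9{25}\cdot128=46+\frac2{25}$. Consider its six neighbors $j$ with $t_{ij}=1$.

Suppose one of them has $u_j\ge2$. The bond $ij$ then carries $3(u_j-1)$ flags. Only the three occupied common neighbors of $i$ and $j$ can see these. Each is adjacent to at most one site of the diamond, and so sees at most $u_j-1$ of them. The remainder on the bond is therefore at least $3(u_j-1)\ge3$. Atom $i$ takes 1 from it, which is possible even if $j$ does the same.

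Otherwise all six have $u_j=1$, and $i$ takes 1/75 from each. Let $j$ be such a payer and $v$ its only vacancy. Its recipients are among the four common neighbors of $j$ and $v$. Two of these are adjacent, because $v$ lies in a triangle of $L_j$. If both are diamond atoms, they share the vacancy $v$ and fall under the previous case. Thus $j$ pays at most three times, and retains at least $4-\frac1{25}=\frac9{25}\cdot11$.

Equation 6 now holds with all $\kappa_i=9/25$, so that for every stacking

$$r\ge\frac9{25}-\frac{44f}{75(1-f)}. \tag{16}$$

**Extremal defects: Isolated vacancies and channels.** Take the $n$ sites inside a growing cube. Its outer surface contributes only $O(n^{2/3})$ to the sums in equation 4. Remove a fraction $q\le1/32$ of the sites, chosen from the sparse set of section IV.

The shells of different vacancies are disjoint and not bonded to each other. Each vacancy therefore adds 132 to $S_1$ and $S_2$, and 48 to $W$. In the limit, $f=12q/(1-q)$, $\rho=4/11$ and $\chi=11f/(12-f)$. Equation 5 gives

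$$r\to R(f),\qquad0<f\le12/31. \tag{17}$$

Since $12/31>48/125$, every stacking has disassortative clusters just above the threshold. At $f=12/31$ the limit is $-1/209$. This completes (i) and the FCC part of (ii).

For HCP, project the sites along the stacking axis onto a honeycomb. Neighbors in adjacent layers project to adjacent vertices, and neighbors in one layer project to vertices at distance two. Remove all sites that project onto one hexagon, which opens a straight channel.

In each period of two layers, the channel is surrounded by six atoms with $u=4$ and twelve with $u=1$. These lie at honeycomb distance one and two from the hexagon, respectively. Each atom of the first kind is bonded to six of the second kind and none of the first. Each atom of the second kind is bonded to three of either kind. Per period,

$$W=6\cdot4\cdot6+12\,(3\cdot4+3)=324,\qquad S_2=6\cdot128+12\cdot11=900.$$

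A growing cube pierced by a periodic array of well-separated channels thus has $\rho\to9/25$. Letting their density tend to zero gives $f\to0$ and $r\to9/25$. With equation 16, this completes (ii).

**Effect of clustering.** In any close packing, an atom of degree 12 has $C_i=24/66$ and an atom of degree 11 has $C_i=20/55$. Both equal 4/11. Clusters with only single vacancies in their bulk shells therefore meet the assumption behind equation 1, apart from their outer surface.

Fix $0<f\le12/31$, put $q=f/(12+f)\le1/32$, and choose $\theta\in[0,1]$. Cut an FCC cube of $n$ sites into two slabs, with volume fractions $13\theta q$ and $1-13\theta q\ge32(1-\theta)q$. As candidate vacancies, take the sites of $\Gamma$ in the first slab and those of the sparse set in the second. Omit those within four steps of the other slab or of the exterior.

The first slab has $\theta qn+O(n^{2/3})$ candidates, and the second has at least $(1-\theta)qn-O(n^{2/3})$. For large $n$ we can remove exactly $\nu=\lfloor qn-n^{5/6}\rfloor$ of them, using those in the first slab first.

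The shells of the vacancies are disjoint and avoid the outer surface. Consequently $N$, the degree distribution and the whole function $C(k)$ are exactly independent of $\theta$.

All but $o(n)$ atoms of the first slab have $u=1$. A vacancy there adds 132 to $W$ on average, against 48 in the second slab, while $S_1$ and $S_2$ are as before. Hence $\rho\to\theta+\frac4{11}(1-\theta)$, and equation 5 gives

$$r\to\theta+(1-\theta)R(f). \tag{18}$$

This proves (iii). At $f=12/31$, equation 1 predicts the slope 4/11 for all these clusters, whereas the true slopes fill the interval $[-1/209,1]$.

**Disk packings.** Call a bond *exposed* if it lies in fewer than two triangles, and let $e_i$ be the number of exposed bonds at $i$. The angles between consecutive bonds at an atom are at least $60^\circ$, and a bond bordering a larger angle is exposed.

An atom of degree 6 has no exposed bond, so both ends of an exposed bond have $u\ge1$. An atom with $2\le k\le5$ has an angle above $60^\circ$, so $e_i\ge2$. An atom of degree 1 has $e_i=1$.

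On each exposed bond we use $2uu'\ge(2u-1)+(2u'-1)$, which gives $W\ge\sum_Ue_i(2u_i-1)$. Equation 6 then holds with $\kappa=\frac25,\frac38,\frac{10}{27},\frac7{16},\frac9{25}$ for $u=1,\dots,5$. The five expressions in equation 7 are

$$\tfrac25-3x,\quad\tfrac38-\tfrac52x,\quad\tfrac{10}{27}-\tfrac{17}9x,\quad\tfrac7{16}-\tfrac98x,\quad\tfrac9{25}-\tfrac{16}{25}x.$$

At $x=1/20$ the first equals 1/4 and the others are at least 1/4. The first decreases fastest, so

$$r\ge\min\Big\{\frac25-\frac{f}{2(1-f)},\ \frac14\Big\}. \tag{19}$$

This is positive for $f<4/9$.

For sharpness, take a growing piece of the triangular lattice and remove sites from the sublattice generated by $(2,2)$ and $(-2,4)$. This sublattice has density 1/12 and minimum graph distance 4. Each vacancy adds 30 to $S_1$ and $S_2$, and 12 to $W$. Thus $\rho\to2/5$ and $\chi\to5f/(6-f)$. The first expression in equation 19 is attained for $0<f\le6/11$, and it is negative beyond 4/9.

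For small $f$, assign the share $\gamma_i=\frac38k_iu_i^2/e_i$ to each exposed bond at $i$. For $u=1,\dots,5$, the shares are at most $\frac{15}{16},3,\frac{81}{16},6,\frac{75}8$. We claim that $\gamma+\gamma'\le2uu'$ on every exposed bond.

- If $u,u'\ge2$, this follows from $\gamma\le2u$ and $\gamma'\le2u'$.
- If $u'=1$ and $u\le4$, the listed values give $\gamma+\frac{15}{16}\le2u$.
- If $u'=1$ and $u=5$, the bond lies in no triangle. Both angles beside it at the atom of degree 5 then exceed $60^\circ$, so that atom has at least three exposed bonds. Hence $\gamma'\le\frac58$ and $\gamma+\gamma'\le10$.

Summing over exposed bonds gives $W\ge\frac38S_2$, and therefore

$$r\ge\frac38-\frac{25f}{48(1-f)}. \tag{20}$$

Finally, take a long strip of the triangular lattice whose sides are perpendicular to a bond direction. Along each side, the under-coordinated atoms form a zigzag chain that alternates between $u=3$ and $u=1$. Each period adds 12 to $W$ and $27+5=32$ to $S_2$. Letting first the length and then the width grow gives $f\to0$ and $r\to3/8$. This completes (iv).

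## VI. Discussion

The assortativity observed in ref. [3] is a geometric necessity for close-packed clusters in which more than 61.6% of the atoms are fully coordinated. The constants are collected in Table 1. Since $f\le12-z$, a mean degree above 11.616 also suffices, and the clusters of equation 17 show that this figure is optimal as well.

The bounds hold configuration by configuration, and so apply to any distribution of vacancies, in or out of equilibrium. They also survive small thermal motion. With a cutoff of $(1+\sqrt2)/2$, the network is unchanged if each atom moves by less than $(\sqrt2-1)/4$ from its site.

Equation 1 is exact when sites are occupied independently with probability $p$. A bond has four common neighbor sites, and its far end has seven other sites, so $k_{nn}=1+\frac4{11}(k-1)+7p$. This is the lattice version of the calculation in ref. [4]. For general dense FCC clusters, the clustering coefficient 4/11 is instead the limiting minimum of the slope. In HCP and in the plane, the minimum lies slightly below the bulk clustering coefficient.

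Excluded volume alone suffices in two dimensions, but not in three. Twelve spheres in icosahedral positions touch a central sphere without touching each other. Place $\varepsilon n$ separate copies of this star beside a close-packed cube of $n$ atoms. The stars add nothing to $W$, and equation 5 gives $r\to-\varepsilon/(1+\varepsilon)$ while $f\to12\varepsilon/(1+13\varepsilon)$. Thus no positive threshold holds for all sphere packings, at least if disconnected ones are allowed.

Our results do not cover amorphous residue networks or melts. The 500-atom HCP cluster of ref. [3] has $f=0.616$ and lies above the threshold. We have also not determined the exact minimum of $r$ for close-packed clusters with $f>12/31$. For stackings other than FCC with $0<f<4/59$, it is only bracketed by equations 15-17. Whether connected sphere packings without a host have a positive threshold remains open.

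## References

[1] M. E. J. Newman, Physical Review Letters **89**, 208701 (2002).

[2] R. Pastor-Satorras, A. Vázquez, and A. Vespignani, Physical Review Letters **87**, 258701 (2001).

[3] D. Turgut, A. R. Atilgan, and C. Atilgan, PLoS ONE **5**, e15551 (2010); arXiv:1010.3096.

[4] A. Antonioni, and M. Tomassini, Physical Review E **86**, 037101 (2012).

[5] A.-E. Pătularu, and P. van der Hoorn, arXiv:2602.17289 (2026).

[6] M. Kaufmann, U. Schaller, T. Bläsius, and J. Lengler, PLOS Complex Systems **3**, e0000097 (2026).

[7] M. Papamichalis, and R. Ruane, arXiv:2512.20019 (2025).

[8] M. Á. Serrano, and M. Boguñá, Physical Review E **74**, 056114 (2006).

[9] P. Holme, and J. Zhao, Physical Review E **75**, 046111 (2007).

[10] C. B. O'Donovan, and M. E. Möbius, Physical Review E **84**, 020302 (2011).

[11] H. Garland, Annals of Mathematics **97**, 375 (1973).

[12] D. W. Cranston, and D. B. West, Discrete Mathematics **340**, 766 (2017).

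[13] M. Fiedler, Czechoslovak Mathematical Journal **23**, 298 (1973).

[14] M. Kovačević, arXiv:1409.5276 (2014).

**Table 1.** Optimal constants for assortative mixing in close-packed networks.

| System | Threshold in $f$ | Least $r$ as $f\to0$ | Attained by | Bulk $C$ |
|---|---|---|---|---|
| **FCC clusters** | 48/125 | 4/11 | Isolated vacancies | 4/11 |
| **HCP clusters** | 48/125 | 9/25 | Channels | 4/11 |
| **Other stackings** | 48/125 | Between 9/25 and 4/11 | Not determined | 4/11 |
| **All packings of equal disks** | 4/9 | 3/8 | Strips | 2/5 |
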